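\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\Eq}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\lb}{\underline b}
\newcommand{\ub}{\overline b}

\title{Uniqueness of the Bankruptcy Equilibrium for L\'evy Asset Processes,
with Parisian Reorganisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a firm whose asset value is an exponential L\'evy process with arbitrary
jumps, we solve Leland's problem of endogenous bankruptcy with roll-over debt.
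First, we show that the game between shareholders and bond investors has a
unique equilibrium, even among path-dependent policies with extrinsic
randomness, unless the process is a driftless compound Poisson process, in which
case uniqueness fails. The equilibrium is a barrier given explicitly by the
Wiener--Hopf factors. Uniqueness with recovery at default was conjectured by
D\'ecamps and Villeneuve for Brownian motion. Second, this barrier maximises
both equity and firm value over all policies that respect limited liability. The
results cover Poisson observations, and Chapter~11 reorganisation with
liquidation at a Parisian ruin time. For arbitrary debt maturities, including
the original Leland--Toft model, we prove uniqueness of the Markov equilibrium
for processes of unbounded variation without negative jumps, provided that
creditors lose at default.
\end{abstract}

\section{Introduction}

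Consider a real-valued L\'evy process $X=\{X_t:t\ge0\}$ with respect to a
filtration $\{\mathcal F_t:t\ge0\}$ satisfying the usual conditions. Jumps of
both signs are allowed, and the filtration may be larger than the one generated
by $X$. We write $\P_x$ and $\E_x$ when $X_0=x$, and drop the subscript when
$x=0$. The process $V_t=\e^{X_t}$ is the asset value of a firm under a pricing
measure. The interest rate is $q>0$ and the assets pay out at rate $\delta V_t$
with $\delta>0$, so that
\begin{equation}\label{eq:mart}
\E_x[V_t]=\e^{x+(q-\delta)t},\qquad t\ge0.
\end{equation}

This paper is about the time at which such a firm goes bankrupt. As in Leland
\cite{L94,L98} and Leland and Toft \cite{LT}, the firm carries debt with
principal $P>0$ and total coupon $C>0$, and it retires and reissues principal at
rate $mP$, where $m\ge0$. Until they file for bankruptcy, the shareholders receive
\begin{equation}\label{eq:flow}
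\delta V_t+\theta(X_t)-C-mP+mD_t
\end{equation}
per unit of time. Here $\theta$ is the tax rebate on the coupon and $D_t/P$ is
the market price of a unit of new debt. That price depends on when investors
expect the filing to occur. For $m>0$ the filing time therefore solves a
fixed-point problem rather than an ordinary stopping problem, and one may suspect
that default can be self-fulfilling: pessimistic investors pay less for new debt,
which makes the shareholders give up sooner.

Most of the literature restricts attention to constant barriers and selects one
by smooth fit, or by maximising equity under a limited liability constraint. This
was done for Brownian motion in \cite{L98,LT} and for spectrally negative
processes by Hilberink and Rogers \cite{HR}, Kyprianou and Surya \cite{KS} and
Surya and Yamazaki \cite{SY}. Particular classes with two-sided jumps were
treated by Boyarchenko and Levendorski\u\i\ \cite{BL02}, Le Courtois and
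Quittard-Pinon \cite{LQ} and Chen and Kou \cite{CK}. Palmowski et al.\
\cite{PPSY} solved the spectrally negative case when the assets are observed at
Poisson times, which amounts to Parisian ruin with exponential delays, and Mata
L\'opez et al.\ \cite{MPY} solved the spectrally positive case. D\'ecamps and
Villeneuve \cite{DV} formulated the Brownian problem as a game. They proved that
there is only one equilibrium of barrier type, and that there is no other
equilibrium if the firm loses all its value at default. They left uniqueness in
the presence of recovery as a conjecture.

Under Chapter~11, a filing does not lead to immediate liquidation. Fran\c cois
and Morellec \cite{FM} and Broadie et al.\ \cite{BCS}, working with Brownian
motion and perpetual debt, model liquidation by the Parisian ruin time
\begin{equation}\label{eq:parisian}
\tau_r=\inf\big\{t>r:\ t-\sup\{s\le t:X_s\ge0\}\ge r\big\},
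\end{equation}
where $r>0$ is the grace period. With this application in view, Loeffen,
Palmowski and Surya \cite{LPS} computed the discounted penalty function and the
potential measure associated with $\tau_r$ for spectrally negative $X$. Their
identities value the firm for a given default level. The question of when the
shareholders actually file is the starting point of the present work.

We answer it for every L\'evy process satisfying \eqref{eq:mart}, with continuous
or Poisson observation and with exponentially distributed maturities, as in
\cite{L98,HR,KS,CK,PPSY}. Theorem~\ref{thm:main} proves the uniqueness
conjectured in \cite{DV}, among all path-dependent policies, and identifies the
driftless compound Poisson processes as the only exception.
Theorem~\ref{thm:opt} solves the limited liability problem of \cite{KS,PPSY} for
arbitrary jumps, and over all stopping rules instead of barriers. Together with
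the identities of \cite{LPS}, this gives the Chapter~11 filing level in closed
form (Corollary~\ref{cor:ch11}). Theorem~\ref{thm:LT} treats general maturities,
including the fixed maturity of \cite{LT}. There the answer is less complete: we
exclude negative jumps, and we rule out non-Markov equilibria only under an extra
inequality. Proposition~\ref{prop:exp} shows that some restriction is unavoidable
for every non-exponential maturity law.

Recovery is an obstacle because it makes the price of debt non-monotone in the
default time: creditors may prefer an early default, while there are still assets
to seize. Our key step, Lemma~\ref{lem:key}, is to write debt as firm value minus
equity and to absorb the equity term into the discount rate. The resulting game
has the same equilibria, and expectations enter it only through the firm value,
which \emph{is} monotone in the default time. We then adapt the translation
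argument that Frankel and Pauzner \cite{FP} devised for a Brownian coordination
game. The comparisons it requires come from the Wiener--Hopf approach to optimal
stopping, see Boyarchenko and Levendorski\u\i\ \cite{BL07}, Bank and El Karoui
\cite{BE} and Surya \cite{Surya}.

Section~\ref{sec:prel} defines the game and collects the fluctuation theory we
need. The results are stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

Fix $\lambda\in(0,\infty]$. The set $\T$ of dates at which a filing is possible
is $[0,\infty)$ if $\lambda=\infty$. If $\lambda<\infty$, it consists of $0$ and
the jump times of a Poisson process $N$ of rate $\lambda$, independent of $X$,
such that $(X,N)$ is an $\{\mathcal F_t\}$-L\'evy process. A \emph{decision time}
is a stopping time with values in $\T\cup\{\infty\}$. We work under an arbitrary
fixed $\P_x$ and write $\E^\sigma$ for conditional expectation given
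$\mathcal F_\sigma$. Statements at a stopping time $\sigma$ hold almost surely on
$\{\sigma<\infty\}$, and payments at time $\infty$ are zero. Processes defined
through $\E^t$ are optional projections, so that their defining formulas remain
valid at stopping times.

A \emph{policy} is a progressively measurable random set $S\subset\T$. A firm
that is still operating at time $t$ files at
\[
\tau(t)=\inf\{s\ge t:s\in S\}.
\]
If $\sigma$ is a stopping time, then $\tau(\sigma)$ is a decision time, and
$\tau(t)=\tau(\sigma)$ for $\sigma\le t\le\tau(\sigma)$. Any decision time $\rho$
can be viewed as the policy $\T\cap[\rho,\infty)$. The \emph{barrier policy} at
$b$ is $\{t\in\T:X_t<b\}$. We denote its filing times by $\tau_b^-(t)$ and put
$\tau_b^-=\tau_b^-(0)$.

At a filing with asset value $V$, the shareholders receive $s_1V+s_0$ and the
creditors receive $d_1V+d_0$. Liquidation with proportional loss $\alpha$ is the
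case $d_1=1-\alpha$, $s_0=s_1=d_0=0$. The rebate $\theta$ is bounded,
nondecreasing and right-continuous. Put
\[
p=q+m,\qquad K=\frac{C+mP}{p},
\]
so that $K$ is the value of the debt in the absence of default. Our standing
assumption is that $s_0,s_1,d_0,d_1\ge0$ and
\begin{equation}\label{eq:ass}
s_1<1,\qquad s_1+d_1\le1,\qquad s_0+d_0\le\frac{\theta(-\infty)}q<K+s_0.
\end{equation}
The weak inequalities say that bankruptcy creates no value. The last inequality
says that the tax rebate alone does not keep a firm without assets alive. In the
liquidation model with a tax cut-off, where $\theta(-\infty)=0$, condition
\eqref{eq:ass} always holds.

Unless stated otherwise, maturities are exponential with rate $m$. Given a
policy, the debt is then worth
\begin{equation}\label{eq:D}
D_t=\E^t\Big[\int_t^{\tau(t)}\e^{-p(s-t)}(C+mP)\,\dd s
+\e^{-p(\tau(t)-t)}\big(d_1V_{\tau(t)}+d_0\big)\Big].
\end{equation}
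At these prices, shareholders who operate from $\sigma$ until $\rho\ge\sigma$ obtain
\begin{equation}\label{eq:J}
J_\sigma(\rho)=\E^\sigma\Big[\int_\sigma^\rho\e^{-q(t-\sigma)}
\big(\delta V_t+\theta(X_t)-C-mP+mD_t\big)\dd t
+\e^{-q(\rho-\sigma)}(s_1V_\rho+s_0)\Big].
\end{equation}
The value of equity is $\Eq_\sigma=J_\sigma(\tau(\sigma))$. The policy is an
\emph{equilibrium} if
\[
J_\sigma(\rho)\le\Eq_\sigma\qquad\text{for all decision times }\sigma\le\rho.
\]
It \emph{respects limited liability} if this holds for $\rho=\sigma$, that is, if
$\Eq_\sigma\ge s_1V_\sigma+s_0$ at every decision time.

For $\beta\ge q$, let $\mathbf e_\beta$ be an independent exponential time with
rate $\beta$, and under $\P$ put
\[
I_\beta=\inf\{X_t:t\in\T,\ t\le\mathbf e_\beta\},\qquad
M_\beta=X_{\mathbf e_\beta}-I_\beta .
\]
The Wiener--Hopf factorisation states that $I_\beta$ and $M_\beta$ are
independent and that, for $z\ge0$,
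\begin{equation}\label{eq:WH}
\E[\e^{zI_\beta}]=\frac{\kappa(\beta,0)}{\kappa(\beta,z)},\qquad
\kappa(\beta,z)=\exp\Big\{\int_0^\infty\frac{1-\e^{-\lambda t}}t\,
\E\big[\e^{-t}-\e^{-\beta t+zX_t};X_t<0\big]\dd t\Big\}.
\end{equation}
For $\lambda=\infty$, where $\e^{-\lambda t}=0$, see \cite[Section 45]{Sato}. For
$\lambda<\infty$, the values observed before $\mathbf e_\beta$ form a random walk
with an independent geometric number of steps distributed as
$X_{\mathbf e_{\beta+\lambda}}$, and the remaining increment is independent of
this walk. The statement is then the factorisation for random walks together with
Spitzer's identity, see also \cite{AI}. From \eqref{eq:mart} and \eqref{eq:WH},
\begin{equation}\label{eq:EM}
\E[\e^{M_\beta}]=\frac{\beta}{\beta-q+\delta}\,
\frac{\kappa(\beta,1)}{\kappa(\beta,0)},\qquad
\kappa(q,0)\le\kappa(p,0),\qquad
\lim_{z\to\infty}\frac{\kappa(p,z)}{\kappa(q,z)}=1 .
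\end{equation}

By a compound Poisson process we always mean one without drift, the zero process
included. If $X$ is not compound Poisson, then for each $y$ we have
$\P(X_t=y)=0$ for almost every $t$, see \cite[Proposition I.15]{Bertoin}.
Moreover, when such a process starts above $b$, it enters $(-\infty,b]$ and
$(-\infty,b)$ at the same time almost surely, see \cite[Lemma 49.6]{Sato}.

\section{Main results}\label{sec:main}

The filing level is determined by the function
\begin{equation}\label{eq:ell}
\begin{split}
\ell(b)={}&\e^b\big[d_1\kappa(p,1)+(1-s_1-d_1)\kappa(q,1)\big]\\
&+\Big(\frac{\E[\theta(b+M_q)]}q-s_0-d_0\Big)\kappa(q,0)-(K-d_0)\kappa(p,0).
\end{split}
\end{equation}
By \eqref{eq:ass} and \eqref{eq:EM}, it is strictly increasing and
right-continuous, with $\ell(-\infty)<0$ and $\ell(\infty)=\infty$. Let
\[
b^*=\min\{b\in\R:\ell(b)\ge0\}.
\]
For a constant rebate $\theta$ this reads
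\begin{equation}\label{eq:bstar}
\e^{b^*}=\frac{(K-d_0)\kappa(p,0)-(\theta/q-s_0-d_0)\kappa(q,0)}
{d_1\kappa(p,1)+(1-s_1-d_1)\kappa(q,1)} .
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be any L\'evy process satisfying \eqref{eq:mart}, and let
$\lambda\in(0,\infty]$.
\begin{itemize}
\item[(i)] The barrier policy at $b^*$ is an equilibrium.
\item[(ii)] If $X$ is not compound Poisson, there is no other: every equilibrium
satisfies $\tau(\sigma)=\tau^-_{b^*}(\sigma)$ on $\{X_\sigma\ne b^*\}$, for every
decision time $\sigma$.
\item[(iii)] If $X$ is compound Poisson, $m>0$, $s_1+d_1<1$ and $\theta$ is
continuous, then for some $\varepsilon>0$ the barrier policy at every
$b\in[b^*,b^*+\varepsilon]$ is an equilibrium.
\end{itemize}
\end{theorem}

The event $\{X_\sigma=b^*\}$ is excluded only because the shareholders may be
indifferent there. Since the filtration is arbitrary, part (ii) also rules out
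defaults triggered by news that is irrelevant to the assets. A nonzero drift is
enough for this, however small it is.

The next result shows that the shareholders cannot gain by committing to another
rule in advance, as long as they keep the right to walk away. Starred quantities
refer to the barrier policy at $b^*$.

\begin{theorem}\label{thm:opt}
Let $X$ be any L\'evy process satisfying \eqref{eq:mart}, and let
$\lambda\in(0,\infty]$. If a policy respects limited liability, then at every
decision time $\sigma$,
\[
\tau(\sigma)\le\tau^-_{b^*}(\sigma),\qquad \Eq_\sigma\le\Eq^*_\sigma,\qquad
\Eq_\sigma+D_\sigma\le\Eq^*_\sigma+D^*_\sigma .
\]
\end{theorem}

We turn to Chapter~11, and use the procedure of \cite{FM}. Let $\lambda=\infty$
and let $\theta\in[0,qK)$ be constant. After a filing at asset value $V$, the
firm is under court protection whenever its assets are worth less than $V$. While
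protected, it loses the rebate and bears costs at $\gamma$ times its asset value
per unit of time. If one such spell lasts for a time $r$, the firm is liquidated
with proportional loss $\alpha\in[0,1)$. We assume $0\le\gamma\le\alpha\delta$.
The reference level is thus the asset value at the filing, which a negative jump
may place below the barrier. By spatial homogeneity, the firm is worth
\[
V+\theta v_r-\gamma V\,\E\int_0^{\tau_r}\e^{-qt+X_t}\ind_{\{X_t<0\}}\dd t
-\alpha V\,\E\big[\e^{-q\tau_r+X_{\tau_r}}\big]=(1-\alpha)V+u_rV+\theta v_r
\]
at the filing, where
\[
u_r=\E\int_0^{\tau_r}\e^{-qt+X_t}\big(\alpha\delta-\gamma\ind_{\{X_t<0\}}\big)\dd t,
\qquad v_r=\E\int_0^{\tau_r}\e^{-qt}\ind_{\{X_t\ge0\}}\dd t .
\]
This value is divided at the filing by Nash bargaining. The shareholders obtain a
fraction $\eta\in[0,1]$ of the surplus $u_rV+\theta v_r$ over immediate
liquidation, and the creditors obtain the rest of the firm.

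\begin{cor}\label{cor:ch11}
Under this procedure Theorems \ref{thm:main} and \ref{thm:opt} hold with
\begin{equation}\label{eq:ch11}
\e^{b^*}=\frac{\big(K-(1-\eta)\theta v_r\big)\kappa(p,0)
-\theta\big(1/q-v_r\big)\kappa(q,0)}
{\big(1-\alpha+(1-\eta)u_r\big)\kappa(p,1)+(\alpha-u_r)\kappa(q,1)} .
\end{equation}
Suppose that $X$ is spectrally negative with non-monotone paths, let $\Phi$ be
the right inverse of its Laplace exponent, and put
$n(s)=s^{-1}\E[X_s\e^{\Phi(q)X_s};X_s>0]$. Then in \eqref{eq:ch11} one may take
\[
\kappa(\beta,0)=\frac\beta{\Phi(\beta)},\qquad
\kappa(\beta,1)=\frac{\beta-q+\delta}{\Phi(\beta)-1},\qquad
v_r=\frac{\e^{qr}}{\Phi(q)n(r)},
\]
\[
u_r=\frac{(\alpha\delta-\gamma)\e^{(q-\delta)r}}{n(r)}
\Big(\frac1{\Phi(q)-1}+\int_0^r\e^{-(q-\delta)s}n(s)\,\dd s\Big)
+\frac{\gamma\,\e^{qr}}{(\Phi(q)-1)n(r)} .
\]
\end{cor}

Finally, let new debt have an arbitrary maturity law $\mu$ on $(0,\infty)$ with
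finite mean $1/m$ and tail $\bar\mu(t)=\mu(t,\infty)$. Take $\lambda=\infty$, a
constant rebate $\theta$, and $s_0=s_1=d_0=0$. If default occurs a time $t$ after
issue and the total recovery is $R$, new debt with principal $P$ pays, after
discounting,
\[
\pi(t,R)=C\int_0^t\e^{-qs}\bar\mu(s)\,\dd s+P\int_{(0,t]}\e^{-qs}\mu(\dd s)
+R\,\e^{-qt}\bar\mu(t).
\]
We replace \eqref{eq:D} by $D_t=\E^t[\pi(\tau(t)-t,d_1V_{\tau(t)})]$, which is
the same thing when $\mu$ is exponential, and we keep \eqref{eq:J} and the
definition of equilibrium. With $c=C+mP-\theta$, the last inequality in
\eqref{eq:ass} is replaced by its counterpart
\begin{equation}\label{eq:ass2}
m\,\pi(\infty,0)<c.
\end{equation}
A policy is \emph{Markov} if $S=\{t:X_t\in\Sigma\}$ for a closed set
$\Sigma\subset\R$. Let $T$ be the first passage time below $0$ when $X$ starts
from an independent position with the law of $M_q$, and put
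\[
A=\delta\,\E[\e^{M_q}],\quad B=m\,\E[\e^{-qT}\bar\mu(T)],\quad
L=c-m\,\E[\pi(T,0)]>0,\quad \e^{b_\mu}=\frac L{A+d_1B}.
\]
Write $R_0=\min\{P,C/q\}$.

\begin{theorem}\label{thm:LT}
Let $X$ have unbounded variation and no negative jumps, and suppose that the
recovery at the barrier satisfies $d_1\e^{b_\mu}\le R_0$. Then the barrier policy
at $b_\mu$ is an equilibrium, and every Markov equilibrium has the same filing
times. If in addition $d_1L\le AR_0$ and $d_1B<A$, then every equilibrium has
these filing times.
\end{theorem}

The model of \cite{LT} is the case where $X$ is a Brownian motion with drift and
$\mu$ is a point mass. All three inequalities in the theorem are trivial when
there is no recovery. Our last result explains why Theorem~\ref{thm:main} is
stated for exponential maturities.

\begin{prop}\label{prop:exp}
If $\mu$ is not exponential, there are a L\'evy process and parameters satisfying
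\eqref{eq:mart} and \eqref{eq:ass2} such that no barrier $b\in\R$ is an
equilibrium for all initial values.
\end{prop}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:opt}}

Let $\mathcal G$ be the class of measurable functions $\varphi$ such that
$|\varphi(x)|/(1+\e^x)$ is bounded, and put
$\M_\beta\varphi(x)=\E[\varphi(x+M_\beta)]$. By \eqref{eq:EM}, $\M_\beta$ maps
$\mathcal G$ into itself. A \emph{flow} is a progressive process $\xi$ such that
$|\xi_t|/(1+V_t)$ is bounded. Inequalities between flows are understood
$\dd t\otimes\dd\P_x$-almost everywhere. By \eqref{eq:mart}, the discounted
integrals of flows below converge absolutely, which justifies every use of
Fubini's theorem.

Given $\beta\ge q$ and a flow $\xi$, we call a policy \emph{optimal for}
$(\beta,\xi)$ if
\begin{equation}\label{eq:optimal}
\E^\sigma\int_\sigma^\rho\e^{-\beta(t-\sigma)}\xi_t\,\dd t\le
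\E^\sigma\int_\sigma^{\tau(\sigma)}\e^{-\beta(t-\sigma)}\xi_t\,\dd t
\end{equation}
for all decision times $\sigma\le\rho$. We call it \emph{acceptable for}
$(\beta,\xi)$ if the right-hand side is nonnegative for all decision times
$\sigma$. Define
\begin{align*}
g(x)&=\delta(1-s_1-d_1)\e^x+\theta(x)-q(s_0+d_0),\\
k(x)&=(m+\delta)d_1\e^x-p(K-d_0),\qquad\qquad f=g+k .
\end{align*}
By \eqref{eq:ass}, $g$ is nonnegative and nondecreasing, and $f$ increases
strictly to $\infty$. With a policy we associate the flow
\[
G_t=\E^t\int_t^{\tau(t)}\e^{-q(s-t)}g(X_s)\,\dd s .
\]
Since $g\ge0$, later filing makes $G$ larger. The first lemma shows that the game
depends on expectations only through $G$.

\begin{lemma}\label{lem:key}
Fix a policy and let $\xi_t=f(X_t)+mG_t$. For every stopping time $\sigma$,
\begin{align}
\Eq_\sigma&=s_1V_\sigma+s_0
+\E^\sigma\int_\sigma^{\tau(\sigma)}\e^{-p(t-\sigma)}\xi_t\,\dd t,\label{eq:E}\\
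\Eq_\sigma+D_\sigma&=(s_1+d_1)V_\sigma+s_0+d_0+G_\sigma.\label{eq:F}
\end{align}
The policy respects limited liability if and only if it is acceptable for
$(p,\xi)$. It is an equilibrium if and only if it is optimal for $(p,\xi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:mart} and the strong Markov property, for stopping times
$\sigma\le\rho$, constants $c_0,c_1$ and $\beta\ge q$,
\begin{equation}\label{eq:dynkin}
\E^\sigma\big[\e^{-\beta(\rho-\sigma)}(c_1V_\rho+c_0)\big]
=c_1V_\sigma+c_0-\E^\sigma\int_\sigma^\rho\e^{-\beta(t-\sigma)}
\big((\beta-q+\delta)c_1V_t+\beta c_0\big)\dd t .
\end{equation}
Put $\Gamma_t=\E^t\int_t^{\tau(t)}\e^{-p(s-t)}k(X_s)\,\dd s$ and $Y=G+\Gamma$.
Using \eqref{eq:dynkin} in \eqref{eq:D} gives $D=d_1V+d_0-\Gamma$. Using it in
\eqref{eq:J} then gives
\begin{equation}\label{eq:J2}
J_\sigma(\rho)-s_1V_\sigma-s_0
=\E^\sigma\int_\sigma^\rho\e^{-q(t-\sigma)}\big(f(X_t)-m\Gamma_t\big)\dd t
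=\E^\sigma\int_\sigma^\rho\e^{-q(t-\sigma)}(\xi_t-mY_t)\,\dd t .
\end{equation}
Note that for $s\ge\sigma$,
\begin{equation}\label{eq:conv}
m\int_\sigma^s\e^{-q(t-\sigma)}\e^{-p(s-t)}\dd t
=m\int_\sigma^s\e^{-p(t-\sigma)}\e^{-q(s-t)}\dd t
=\e^{-q(s-\sigma)}-\e^{-p(s-\sigma)} .
\end{equation}
As $\tau(t)=\tau(\sigma)$ for $t\in[\sigma,\tau(\sigma)]$, the tower property and
\eqref{eq:conv} yield
\begin{align}
m\,\E^\sigma\int_\sigma^{\tau(\sigma)}\e^{-q(t-\sigma)}\Gamma_t\,\dd t
&=\E^\sigma\int_\sigma^{\tau(\sigma)}\e^{-q(t-\sigma)}k(X_t)\,\dd t-\Gamma_\sigma,
\label{eq:res1}\\
m\,\E^\sigma\int_\sigma^{\tau(\sigma)}\e^{-p(t-\sigma)}G_t\,\dd t
&=G_\sigma-\E^\sigma\int_\sigma^{\tau(\sigma)}\e^{-p(t-\sigma)}g(X_t)\,\dd t .
\label{eq:res2}
\end{align}
By \eqref{eq:J2} and \eqref{eq:res1}, $\Eq_\sigma-s_1V_\sigma-s_0=Y_\sigma$,
which gives \eqref{eq:F}. By \eqref{eq:res2}, the last term of \eqref{eq:E} also
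equals $Y_\sigma$. This proves \eqref{eq:E} and the claim on limited liability.
For $m=0$ the last claim is immediate from \eqref{eq:J2}, so let $m>0$ and let
$\sigma\le\rho$ be decision times.

Suppose that the policy is an equilibrium. For $u\ge0$ put
$\rho_u=\rho\wedge(\sigma+u)$. By \eqref{eq:J2}, the inequality
$J_\sigma(\tau(\rho_u))\le\Eq_\sigma$ reads
\[
\E^\sigma\Big[\int_\sigma^{\rho_u}\e^{-q(t-\sigma)}(\xi_t-mY_t)\,\dd t
+\e^{-q(\rho_u-\sigma)}Y_{\rho_u}\Big]\le Y_\sigma .
\]
Integrate against $m\e^{-mu}\dd u$. The first term in the brackets becomes
$\int_\sigma^\rho\e^{-p(t-\sigma)}(\xi_t-mY_t)\dd t$, and the second becomes
$\int_\sigma^\rho\e^{-p(t-\sigma)}mY_t\,\dd t+\e^{-p(\rho-\sigma)}Y_\rho$. The
integrals of $Y$ cancel and $Y_\rho\ge0$, so \eqref{eq:optimal} holds with
$\beta=p$.

Conversely, suppose that the policy is optimal for $(p,\xi)$. Fix $t\ge0$ and let
$t'=\min(\T\cap[t,\infty))$. Then $\tau(t)=\tau(t')$, and $t'\le\rho$ on
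$\{t\le\rho\}$. Applying \eqref{eq:optimal} to the pair $t'\le\rho\vee t'$ and
adding the flow over $[t,t']$, we get
\[
Y_t\ge\E^t\int_t^\rho\e^{-p(s-t)}\xi_s\,\dd s\qquad\text{on }\{t\le\rho\}.
\]
With \eqref{eq:conv}, it follows that
\[
m\,\E^\sigma\int_\sigma^\rho\e^{-q(t-\sigma)}Y_t\,\dd t\ge
\E^\sigma\int_\sigma^\rho\big(\e^{-q(s-\sigma)}-\e^{-p(s-\sigma)}\big)\xi_s\,\dd s .
\]
Hence \eqref{eq:J2} is at most
$\E^\sigma\int_\sigma^\rho\e^{-p(s-\sigma)}\xi_s\,\dd s\le Y_\sigma$, which means
that $J_\sigma(\rho)\le\Eq_\sigma$.
\end{proof}

The second lemma is a form of a known inequality, cf.\ \cite{BL07,BE,Surya}. We
write $\underline X_{\sigma,t}=\inf\{X_s:s\in\T\cap[\sigma,t]\}$.

\begin{lemma}\label{lem:WH}
Let $\beta\ge q$, $\varphi\in\mathcal G$, and let $\sigma\le\rho$ be decision
times. If $\varphi$ is nondecreasing, then
\[
\E^\sigma\int_\sigma^\rho\e^{-\beta(t-\sigma)}\varphi(X_t)\,\dd t\le
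\E^\sigma\int_\sigma^\rho\e^{-\beta(t-\sigma)}
\M_\beta\varphi(\underline X_{\sigma,t})\,\dd t .
\]
If $\rho=\tau_b^-(\sigma)$, then equality holds for every $\varphi\in\mathcal G$.
\end{lemma}

\begin{proof}
For $\rho=\infty$ the two sides are equal, by the strong Markov property and the
independence of $I_\beta$ and $M_\beta$. Using this identity once at $\sigma$ and
once at $\rho$, we see that in general the right-hand side minus the left-hand
side equals
\[
\E^\sigma\int_\rho^\infty\e^{-\beta(t-\sigma)}
\big(\M_\beta\varphi(\underline X_{\rho,t})
-\M_\beta\varphi(\underline X_{\sigma,t})\big)\dd t .
\]
We always have $\underline X_{\rho,t}\ge\underline X_{\sigma,t}$. If
$\rho=\tau_b^-(\sigma)$, the two infima coincide, because $X_\rho\le b\le X_s$ for
$s\in\T\cap[\sigma,\rho)$.
\end{proof}

To an arbitrary policy we attach two deterministic levels in $[-\infty,\infty]$:
\begin{align*}
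\lb&=\sup\{b:\ \tau(\sigma)\le\tau_b^-(\sigma)\text{ for every stopping time }\sigma\},\\
\ub&=\inf\{b:\ X_{\tau(\sigma)}\le b\text{ on }\{\tau(\sigma)<\infty\}
\text{ for every stopping time }\sigma\}.
\end{align*}
The defining properties hold at $b=\lb$ and $b=\ub$ respectively. For $\lb$, this
is because $\tau^-_b(\sigma)=\inf_{a<b}\tau_a^-(\sigma)$.

\begin{lemma}\label{lem:comp}
Let $\beta\ge q$, let $\xi$ be a flow, let $\varphi\in\mathcal G$ be
nondecreasing, and let $a\in\R$.
\begin{itemize}
\item[(i)] If a policy is acceptable for $(\beta,\xi)$, $\xi\le\varphi(X)$ and
$\M_\beta\varphi(a)<0$, then $\lb\ge a$.
\item[(ii)] If a policy is optimal for $(\beta,\xi)$, $\xi\ge\varphi(X)$ and
$\M_\beta\varphi(a)>0$, then $\ub\le a$.
\item[(iii)] If $\M_\beta\varphi\le0$ on $(-\infty,a)$ and $\M_\beta\varphi\ge0$
on $[a,\infty)$, then the barrier policy at $a$ is optimal for
$(\beta,\varphi(X))$.
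\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\sigma'=\tau_a^-(\sigma)$, so that $X_{\sigma'}\le a$. By
Lemma~\ref{lem:WH},
\[
0\le\E^{\sigma'}\int_{\sigma'}^{\tau(\sigma')}\e^{-\beta(t-\sigma')}\xi_t\,\dd t
\le\M_\beta\varphi(a)\,
\E^{\sigma'}\int_{\sigma'}^{\tau(\sigma')}\e^{-\beta(t-\sigma')}\dd t .
\]
Hence $\tau(\sigma')=\sigma'$, and so $\tau(\sigma)\le\tau_a^-(\sigma)$.

(ii) Let $\sigma'=\tau(\sigma)$ and $\rho=\tau_a^-(\sigma')$. Since
$\tau(\sigma')=\sigma'$, optimality and the equality in Lemma~\ref{lem:WH} give
\[
0\ge\E^{\sigma'}\int_{\sigma'}^\rho\e^{-\beta(t-\sigma')}\xi_t\,\dd t
\ge\M_\beta\varphi(a)\,\E^{\sigma'}\int_{\sigma'}^\rho\e^{-\beta(t-\sigma')}\dd t .
\]
Hence $\rho=\sigma'$, and so $X_{\tau(\sigma)}\le a$.

(iii) The integrand $\M_\beta\varphi(\underline X_{\sigma,t})$ is nonnegative
before $\tau_a^-(\sigma)$ and nonpositive afterwards. So the upper bound in
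Lemma~\ref{lem:WH} is largest for $\rho=\tau_a^-(\sigma)$, and for this $\rho$ it
is attained.
\end{proof}

Let $(X',I')$ be independent of $M_p$ and have the law under $\P$ of
\[
\big(X_{\mathbf e_q},\ \inf\{X_t:t\in\T,\ 0<t\le\mathbf e_q\}\big),
\]
where $\inf\emptyset=\infty$. For $b\in[-\infty,\infty)$ put
\[
F_b(x)=q^{-1}\,\E\big[g(x+X');\,x+I'\ge b\big].
\]
This function belongs to $\mathcal G$ and is nondecreasing and right-continuous.
By the Markov property, for each $t>0$,
\begin{equation}\label{eq:Fb}
\E^t\int_t^{\tau_b^-(t)}\e^{-q(s-t)}g(X_s)\,\dd s=F_b(X_t)\qquad\text{a.s.}
\end{equation}
The incentive to continue at level $a$, when investors expect the barrier $a+y$,
is measured by
\begin{equation}\label{eq:h}
\begin{split}
h(a,y)&=\M_p(f+mF_{a+y})(a)\\
&=\E[f(a+M_p)]+\frac mq\,\E\big[g(a+M_p+X');\,M_p+I'\ge y\big].
\end{split}
\end{equation}
It is strictly increasing in $a$, and nonincreasing and left-continuous in $y$.

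\begin{lemma}\label{lem:h}
We have $h(a,0)=p\,\ell(a)/\kappa(p,0)$. If $X$ is not compound Poisson, then
$h(a,y)$ is continuous in $y$.
\end{lemma}

\begin{proof}
For $y\ge0$ put $w_1(y)=\M_qg(a+y)$ and $w_2(y)=\M_p(g+mF_a)(a+y)$. Apply
\eqref{eq:res2} and \eqref{eq:Fb} to the barrier policy at $a$, to get
\[
\E_{a+y}\int_0^{\tau_a^-}\e^{-qt}g(X_t)\,\dd t
=\E_{a+y}\int_0^{\tau_a^-}\e^{-pt}(g+mF_a)(X_t)\,\dd t .
\]
By the equality in Lemma~\ref{lem:WH}, this says that
\[
q^{-1}\E[w_1(y+I_q);\,y+I_q\ge0]=p^{-1}\E[w_2(y+I_p);\,y+I_p\ge0].
\]
Taking Laplace transforms in $y$ and using \eqref{eq:WH}, we obtain for $z>1$
\[
\frac{\kappa(q,0)}{q\,\kappa(q,z)}\int_0^\infty z\e^{-zy}w_1(y)\,\dd y
=\frac{\kappa(p,0)}{p\,\kappa(p,z)}\int_0^\infty z\e^{-zy}w_2(y)\,\dd y .
\]
Both $w_1$ and $w_2$ are right-continuous. Multiplying by $\kappa(p,z)$ and
letting $z\to\infty$, we find from \eqref{eq:EM} that
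$\kappa(q,0)w_1(0)/q=\kappa(p,0)w_2(0)/p$. Since $h(a,0)=\M_pk(a)+w_2(0)$,
\[
\frac{\kappa(p,0)}p\,h(a,0)
=\frac{\kappa(p,0)}p\,\M_pk(a)+\frac{\kappa(q,0)}q\,\M_qg(a).
\]
By \eqref{eq:EM}, the right-hand side is $\ell(a)$.

For the continuity it suffices, by \eqref{eq:h} and independence, that one of
$M_p$ and $I'$ has no atom in $\R$. If $\lambda<\infty$, the value of $X$ at each
jump time of $N$ has no atoms, and hence $I'$ has none in $\R$. If
$\lambda=\infty$, then $X_{\mathbf e_p}=I_p+M_p$ has no atoms, so one of the
independent variables $I_p$ and $M_p$ has none. In this case $I'$ is distributed
as $I_q$, whose law is equivalent to that of $I_p$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:main}(i) and (iii).}
For the barrier policy at $b$ we have $\xi=(f+mF_b)(X)$ by \eqref{eq:Fb}, and
$\M_p(f+mF_b)(a)=h(a,b-a)$. By Lemmas \ref{lem:key} and \ref{lem:comp}(iii), this
policy is an equilibrium provided that
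\begin{equation}\label{eq:verif}
h(a,b-a)\le0\quad\text{for }a<b,\qquad h(a,b-a)\ge0\quad\text{for }a\ge b .
\end{equation}
The second condition holds for every $b\ge b^*$, because
$h(a,b-a)\ge h(a,0)\ge0$. For $b=b^*$ the first one holds as well, because
$h(a,b^*-a)\le h(a,0)<0$. This proves (i).

Under the assumptions of (iii), we have $g>0$ and $h(b^*,0)=0$. A compound
Poisson process stays at its starting point for an exponential time, so
$\P(M_p+I'=0)>0$. Thus $h(b^*,0+)<0$ by \eqref{eq:h}. As $b\mapsto h(b,0+)$ is
continuous, it is negative on some interval $[b^*,b^*+\varepsilon]$. For $b$ in
this interval and $a<b$ we get $h(a,b-a)\le h(b,0+)<0$, and \eqref{eq:verif}
holds. \hfill$\square$

\paragraph{Proof of Theorem \ref{thm:opt}.}
By Lemma~\ref{lem:key}, the policy is acceptable for $(p,\xi)$. Since
$\tau(t)\le\tau^-_{\lb}(t)$ and $g\ge0$, \eqref{eq:Fb} gives
\begin{equation}\label{eq:upper}
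\xi\le(f+mF_{\lb})(X).
\end{equation}
By \eqref{eq:ass},
\[
\lim_{a\to-\infty}\M_p(f+mF_{-\infty})(a)=f(-\infty)+\frac mq\,g(-\infty)
=p\Big(\frac{\theta(-\infty)}q-K-s_0\Big)<0 .
\]
So Lemma~\ref{lem:comp}(i) excludes $\lb=-\infty$.

Suppose that $\lb<b^*$ and pick $a_0\in(\lb,b^*)$. Then $h(a_0,0)<0$, and by
left-continuity $h(a_0,-\varepsilon)<0$ for some $\varepsilon\in(0,a_0-\lb)$. Thus
\[
\M_p(f+mF_{\lb})(\lb+\varepsilon)=h(\lb+\varepsilon,-\varepsilon)
\le h(a_0,-\varepsilon)<0 .
\]
Lemma~\ref{lem:comp}(i) now gives $\lb\ge\lb+\varepsilon$, which is absurd. Hence
$\lb\ge b^*$, and this is the first claim. It implies $G\le G^*$, so the third
claim follows from \eqref{eq:F}. It also implies $\xi\le\xi^*$, and therefore
\[
\E^\sigma\int_\sigma^{\tau(\sigma)}\e^{-p(t-\sigma)}\xi_t\,\dd t
\le\E^\sigma\int_\sigma^{\tau(\sigma)}\e^{-p(t-\sigma)}\xi^*_t\,\dd t
\le\E^\sigma\int_\sigma^{\tau^-_{b^*}(\sigma)}\e^{-p(t-\sigma)}\xi^*_t\,\dd t,
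\]
because the barrier policy at $b^*$ is optimal for $(p,\xi^*)$. By \eqref{eq:E},
this is the second claim. \hfill$\square$

\paragraph{Proof of Theorem \ref{thm:main}(ii).}
By Lemma~\ref{lem:key}, an equilibrium is optimal for $(p,\xi)$. Since
$\xi\ge f(X)$ and $\M_pf(a)\to\infty$ as $a\to\infty$, Lemma~\ref{lem:comp}(ii)
gives $\ub<\infty$.

Suppose that $\ub>b^*$ and pick $a_0\in(b^*,\ub)$. Then $h(a_0,0)>0$, and by
Lemma~\ref{lem:h}, $h(a_0,2\varepsilon)>0$ for some $\varepsilon\in(0,\ub-a_0)$.
The definition of $\ub$ gives $\tau(t)\ge\tau^-_{\ub+\varepsilon}(t)$, so
$\xi\ge(f+mF_{\ub+\varepsilon})(X)$ by \eqref{eq:Fb}. Moreover,
\[
\M_p(f+mF_{\ub+\varepsilon})(\ub-\varepsilon)=h(\ub-\varepsilon,2\varepsilon)
\ge h(a_0,2\varepsilon)>0 .
\]
Lemma~\ref{lem:comp}(ii) gives $\ub\le\ub-\varepsilon$, which is absurd. Hence
$\ub\le b^*$.

An equilibrium respects limited liability, so together with
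Theorem~\ref{thm:opt} we have shown that
\[
\inf\{t\in\T:t\ge\sigma,\ X_t\le b^*\}\le\tau(\sigma)\le
\inf\{t\in\T:t\ge\sigma,\ X_t<b^*\}.
\]
On $\{X_\sigma<b^*\}$ both bounds equal $\sigma$. On $\{X_\sigma>b^*\}$ they
agree almost surely, by the strong Markov property and the facts recalled at the
end of Section~\ref{sec:prel}. \hfill$\square$

\medskip
The last inequality in \eqref{eq:ass} cannot be dropped. Let $X$ be a Brownian
motion with drift, $m>0$, $s_0=d_0=0$ and $\theta\equiv qK$. Then
$\ell(-\infty)=K(\kappa(q,0)-\kappa(p,0))<0$, so $b^*$ is finite and the proof of
part (i) still applies. But $f+mF_{-\infty}>0$, so by Lemma~\ref{lem:key} never
filing is a second equilibrium.

\subsection{Proof of Corollary \ref{cor:ch11}}

The procedure corresponds to
\[
s_1=\eta u_r,\quad s_0=\eta\theta v_r,\quad
d_1=1-\alpha+(1-\eta)u_r,\quad d_0=(1-\eta)\theta v_r .
\]
Since $0\le u_r\le\alpha<1$ and $0\le v_r\le1/q$, condition \eqref{eq:ass} holds,
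and \eqref{eq:bstar} becomes \eqref{eq:ch11}.

Let $X$ be spectrally negative, with Laplace exponent $\psi$ and $q$-scale
function $W^{(q)}$. Then $\kappa(\beta,z)$ is a constant multiple of
$(\beta-\psi(z))/(\Phi(\beta)-z)$, see \cite[Section 6.5.2]{Kyp}, and the
constant cancels in \eqref{eq:ch11}. Also $\psi(1)=q-\delta$, so $\Phi(q)>1$. Put
$\Lambda(b,s)=\int_0^\infty W^{(q)}(b+z)\frac zs\P(X_s\in\dd z)$, and let
$\tau_b^+$ be the first passage time above $b>0$. We use Proposition~3.4 and
Theorem~3.3 of \cite{LPS} with initial value $0$, where $\Lambda(0,s)=\e^{qs}$.
They state that
\[
\int_0^\infty\e^{-qt}\,\P(X_t\in\dd y,\ t<\tau_r\wedge\tau_b^+)\,\dd t
=\frac{\e^{qr}\,W^{(q)}(b-y)}{\Lambda(b,r)}\,\dd y,\qquad y\ge0,
\]
and that $\E\int_0^{\tau_r\wedge\tau_b^+}\e^{-qt+X_t}\dd t$ equals
\[
\frac{\e^{(q-\delta)r}}{\Lambda(b,r)}\Big(\int_0^bW^{(q)}(b-z)\e^z\dd z
+\int_0^r\e^{-(q-\delta)s}\Lambda(b,s)\,\dd s
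-\e^b\,\frac{\e^{\delta r}-1}\delta\Big).
\]
The function $\e^{-\Phi(q)b}W^{(q)}(b)$ increases to a limit in $(0,\infty)$ as
$b\to\infty$. Multiply numerators and denominators by $\e^{-\Phi(q)b}$ and use
monotone convergence. The $q$-potential density of $X$ killed at $\tau_r$ is then
seen to be $\e^{qr-\Phi(q)y}/n(r)$ for $y\ge0$, and\footnote{In the June 2017
arXiv version of \cite{LPS}, Corollaries 3.5 and 3.6 have the opposite sign in
front of the last integral, which is why we take the limit afresh.}
\[
\E\int_0^{\tau_r}\e^{-qt+X_t}\dd t=\frac{\e^{(q-\delta)r}}{n(r)}
\Big(\frac1{\Phi(q)-1}+\int_0^r\e^{-(q-\delta)s}n(s)\,\dd s\Big).
\]
The formulas for $v_r$ and $u_r$ follow, the latter on writing
$\alpha\delta-\gamma\ind_{\{X_t<0\}}=(\alpha\delta-\gamma)+\gamma\ind_{\{X_t\ge0\}}$.
\hfill$\square$

\subsection{Proof of Theorem \ref{thm:LT} and Proposition \ref{prop:exp}}

In this setting, a policy is by definition an equilibrium if and only if it is
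optimal for $(q,\xi)$, where now $\xi_t=\delta V_t-c+mD_t$.

\paragraph{Proof of Theorem \ref{thm:LT}.}
We use the following standard facts, see \cite[Chapter 8]{Kyp} applied to $-X$.
The process passes downwards continuously, hits every point with positive
probability, and enters $(-\infty,b)$ immediately when started at $b$. The
variable $M_q\ge0$ has a density. Consequently $\lb\le\ub$ for every policy.
Also, $\M_q\varphi$ is continuous for every $\varphi\in\mathcal G$, since
translation is continuous in $L^1((1+\e^y)\dd y)$.

If $0\le R\le R_0$, then $\pi(t,R)$ is nondecreasing in $t$. Indeed, it is the
$\mu(\dd s)$-average of the function that equals $C/q-(C/q-R)\e^{-qt}$ for $t<s$
and $C/q-(C/q-P)\e^{-qs}$ for $t\ge s$. For such $R$, the function
\[
\varphi^{b,R}(x)=\delta\e^x-c+m\,\E_x[\pi(\tau_b^-,R)]
\]
is therefore nondecreasing. For all $b\in\R$ and $R\ge0$, spatial homogeneity gives
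\begin{equation}\label{eq:ABL}
\M_q\varphi^{b,R}(b)=A\e^b+BR-L .
\end{equation}

\emph{Existence.} Let $b=b_\mu$ and $R=d_1\e^b\le R_0$. For the barrier policy at
$b$ we have $\xi=\varphi(X)$, where $\varphi=\varphi^{b,R}$ on $[b,\infty)$ and
$\varphi(x)=(\delta+md_1)\e^x-c$ for $x\le b$. This function is nondecreasing, and
$\M_q\varphi(b)=0$ by \eqref{eq:ABL}. So Lemma~\ref{lem:comp}(iii) applies.

\emph{A lower bound.} Consider any equilibrium. It suffices to show that
$\lb=\ub=b_\mu$. As $\xi\ge\delta V-c$, Lemma~\ref{lem:comp}(ii) gives
$\ub<\infty$. We claim that
\begin{equation}\label{eq:low}
d_1\e^{\ub}\le R_0\quad\Longrightarrow\quad
\lb>-\infty\ \text{ and }\ A\e^{\lb}+d_1B\e^{\ub}\ge L .
\end{equation}
Indeed, the recovery never exceeds $R=d_1\e^{\ub}$ and
$\tau(t)\le\tau^-_{\lb}(t)$, so $\xi\le\varphi^{\lb,R}(X)$. If $\lb=-\infty$, then
$\M_q\varphi^{\lb,R}$ is negative near $-\infty$ by \eqref{eq:ass2}. If $\lb$ is
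finite and the last inequality in \eqref{eq:low} fails, then
$\M_q\varphi^{\lb,R}$ is negative slightly above $\lb$, by \eqref{eq:ABL} and
continuity. Both cases contradict Lemma~\ref{lem:comp}(i). This proves
\eqref{eq:low}, which also excludes $\ub=-\infty$.

\emph{Markov equilibria.} Here $\ub=\max\Sigma$, and $\xi=\varphi(X)$ for some
$\varphi\in\mathcal G$ that agrees on $[\ub,\infty)$ with $\varphi^{\ub,R}$, where
$R=d_1\e^{\ub}$. We use the continuity of $\M_q\varphi$ and the equality in
Lemma~\ref{lem:WH}, which requires no monotonicity. If $\M_q\varphi(\ub)>0$, then
for small $\varepsilon$, shareholders at level $\ub$ gain by waiting until $X$
falls below $\ub-\varepsilon$. If $\M_q\varphi(\ub)<0$, then for small
$\varepsilon$, equity is negative when $X$ is at $\ub+\varepsilon$. So
$\M_q\varphi(\ub)=0$, and $\ub=b_\mu$ by \eqref{eq:ABL}. Now \eqref{eq:low}
applies and gives $\lb\ge b_\mu$.

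\emph{General equilibria.} Let $0\le R\le\min\{R_0,d_1\e^{\lb}\}$. We have
$\tau(t)\ge\tau^-_{\ub}(t)$, and if $X_t\ge\lb$, the recovery at $\tau(t)$ is at
least $R$ because there are no negative jumps. Hence $\xi\ge\varphi(X)$ for the
nondecreasing function $\varphi=\varphi^{\ub,R}-mR\,\ind_{(-\infty,\lb)}$. By
Lemma~\ref{lem:comp}(ii) and continuity, $\M_q\varphi(\ub)\le0$, that is,
\begin{equation}\label{eq:high}
A\e^{\ub}+BR\le L .
\end{equation}
Assume that $d_1L\le AR_0$ and $d_1B<A$. Taking $R=0$ in \eqref{eq:high} shows
that $d_1\e^{\ub}\le R_0$. So \eqref{eq:low} applies, and we may take
$R=d_1\e^{\lb}$ in \eqref{eq:high}. Subtracting the two inequalities gives
$(A-d_1B)(\e^{\ub}-\e^{\lb})\le0$. Thus $\lb=\ub$, and the same two inequalities
show that the common value is $b_\mu$. \hfill$\square$

\paragraph{Proof of Proposition \ref{prop:exp}.}
Take $X_t=X_0-\varepsilon t$, $\delta=q+\varepsilon$, $\theta=0$ and $d_1=1$.
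Then $c=pK$, and \eqref{eq:ass2} holds because $m\int_0^\infty\bar\mu(s)\dd s=1$.
Under the barrier policy at $b$ we have $\xi=\varphi(X)$, where
\[
\varphi(x)=(p+\varepsilon)\e^x-pK\quad(x\le b),\qquad
\varphi(b+\varepsilon t)=\delta\e^{b+\varepsilon t}-pK+m\pi(t,\e^b)\quad(t\ge0).
\]
This function is continuous at $b$. If $\varphi(b)>0$, waiting at $b$ is
profitable, and if $\varphi(b)<0$, equity is negative just above $b$. So the only
candidate is $\e^b=pK/(p+\varepsilon)$. For this barrier and fixed $u>0$, the
equity at level $b+\varepsilon u$ is
\[
\int_0^u\e^{-q(u-t)}\varphi(b+\varepsilon t)\,\dd t\ \longrightarrow\
m\int_0^u\e^{-q(u-t)}\big(\pi(t,K)-K\big)\dd t\qquad\text{as }\varepsilon\downarrow0 .
\]
Integration by parts and the relation $C-qK=m(K-P)$ give
\[
\pi(t,K)-K=(K-P)\Delta(t),\qquad
\Delta(t)=m\int_0^t\e^{-qs}\bar\mu(s)\,\dd s-\int_{(0,t]}\e^{-qs}\mu(\dd s).
\]
The right-continuous function $\Delta$ vanishes identically only if
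$\mu(\dd s)=m\bar\mu(s)\dd s$, that is, only if $\mu$ is exponential. So we can
fix $u$ with $\int_0^u\e^{qt}\Delta(t)\dd t\ne0$. Since $K-P=(C-qP)/p$, we can
then choose $C$ so that the limit above is negative. For small $\varepsilon$ the
only candidate barrier violates limited liability. \hfill$\square$

\end{document}
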